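\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1.3in,bottom=1.3in,left=1.1in,right=0.9in]{geometry}
\numberwithin{equation}{section}\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cO{\mathcal O}
\def\fu{\mathfrak u}\def\fn{\mathfrak n}\def\fl{\mathfrak l}\def\fm{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\res}{res}

\begin{document}
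\parindent=0pt
\parskip=4pt

\title{Universality of supercharacters of the finite unitriangular groups, Schur indices and fake degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$. We show that the character theory of every $\F_q$-algebra group occurs within a single Andr\'e-Yan supercharacter of some unitriangular group $U_n(q)$. We deduce that the rational group algebras of the groups $U_n(q)$ involve every division algebra that occurs for any finite $p$-group. In particular $U_n(q)$ has quaternionic representations if $q$ is even and $n\geqslant 40$. For every $q$ we construct supercharacters whose irreducible constituents do not have the degrees predicted by the orbit method, and we prove that the fake degree conjecture is false for pattern groups. We also show that this conjecture holds for all algebra groups $1+J$ with $J^{2p}=0$, and that the exponent $2p$ is best possible.
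\end{abstract}

\section{Introduction}

Let $p$ be a prime, $q$ a power of $p$, and $U=U_n(q)$ the group of unitriangular $n\times n$-matrices over $\F_q$. This is the basic example of an {\bf algebra group}, that is a group $G=1+J$ where $J$ is a finite dimensional nilpotent associative $\F_q$-algebra. If $J^p=0$, Kirillov's orbit method attaches to each coadjoint orbit $\Omega\subseteq J^*$ an irreducible character of degree $|\Omega|^{1/2}$ with values in $\Q(\zeta_p)$, and all irreducible characters arise in this way (see \cite{sangroniz}). Much of the work on $U$ since \cite{kirillov} asks what is left of this description when $n$ is large compared with $p$.

One part of the question concerns rationality. Isaacs and Karagueuzian \cite{IK} found that $U_{13}(2)$ has non-real characters, and Marberg \cite{marberg} constructed characters of the groups $U_n(q)$ with values in arbitrarily large cyclotomic fields. Another part concerns degrees. The {\bf fake degree conjecture} for $G$ asserts that the numbers $|\Omega|^{1/2}$ are the irreducible character degrees of $G$, counted with multiplicities. It allows one to count orbits in place of characters, compare \cite{isaacs}, \cite{GMR}. Jaikin-Zapirain \cite{jaikin} disproved it for general algebra groups. His counterexample, and those for all $p$ in \cite{GJJ}, come from radicals of modular group algebras. To our knowledge no counterexample was known among pattern groups, whose coadjoint orbits are the subject of recent work such as \cite{GD}, \cite{NW}.

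The supercharacters of Andr\'e \cite{andre} and Yan \cite{yan} divide both $\Irr(U)$ and the set of coadjoint orbits into classes, which carry the same combinatorial labels in every characteristic. So both questions are questions about the constituents of one supercharacter. Dipper and Guo \cite{DG} gave a lower bound for the degrees of these constituents and determined the supercharacters for which it is attained. For those, the constituents of least degree are induced from linear characters of a pattern subgroup, and their number is an explicit power of $q$. Here we investigate what can happen in an arbitrary supercharacter.

Our first main result (\ref{universal}) says that every algebra group $G$ is the inertia factor of a linear character $\psi$ of a normal pattern subgroup of some $U_n(q)$, and that all characters above $\psi$ belong to one supercharacter. It settles the rationality question for the family $U_n(q)$, $n\geqslant1$: the division algebras in the rational group algebras $\Q U_n(q)$ are exactly those which occur for arbitrary finite $p$-groups (\ref{division}). For even $q$ and $n\geqslant 40$ there is a character with Frobenius-Schur indicator $-1$ (\ref{forty}).

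Our second main result (\ref{least}) concerns the constituents of least degree. For every algebra group $G=1+J$ there are a supercharacter and an integer $c>0$ such that the supercharacter has $c\,|G/G'|$ constituents of least degree, whereas it has $c\,|J/[J,J]|$ coadjoint orbits of the corresponding size. We show that these numbers can differ as soon as $J^{2p}\neq0$, while the fake degree conjecture is true whenever $J^{2p}=0$ (\ref{holds}, \ref{fails}). Hence for every $q$ and all large $n$, no bijection between $\Irr(U_n(q))$ and the coadjoint orbits respects both degrees and supercharacters (\ref{nobijection}).

Our third main result (\ref{pattern}) is that the fake degree conjecture itself, with no compatibility condition, fails for pattern groups over every finite field. We do not decide it for the full group $U_n(q)$, since we cannot exclude that the discrepancies of different supercharacters cancel.

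The closest earlier results deal with conjugacy classes. Halasi and P\'alfy \cite{HP} showed that class numbers of pattern groups need not be polynomial in $q$, and Pak and Soffer \cite{PS} embedded the enumeration problem for any pattern group into that for some $U_n(q)$. The idea of cutting out an algebra by invariant subspaces is due to Brenner \cite{brenner}. Other borrowed ideas are credited where they are used.

\medskip

The following notation is in force throughout. We fix a nontrivial character $\theta:(\F_q,+)\to\C^*$, and $\zeta_k$ is a primitive $k$-th root of unity. We write $[a,b]=ab-ba$ and $(g,h)=ghg^{-1}h^{-1}$. The span of all $[a,b]$ with $a,b\in J$ is $[J,J]$, and $G'$ is the commutator subgroup of $G$. Linear maps act from the left. If $F$ is a complete flag in an $\F_q$-space of dimension $m$, then $\fu(F)$ is the algebra of endomorphisms mapping each member of $F$ into the next smaller one, and $U(F)=1+\fu(F)\cong U_m(q)$. A {\bf pattern group} is an algebra group $1+J$ where $J$ is a nilpotent matrix algebra spanned by matrix units.

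\section{Supercharacters attached to sequences of flags}\label{s2}

Let $U=1+\fu$ be a unitriangular group. For $\lambda\in\fu^*$ put
\[
[\lambda]=|U|^{-1}\sum_{x\in\fu}\theta(-\lambda(x))\,(1+x)\in\C U .
\]
These elements form a basis of $\C U$. The {\bf biorbit} $\cO$ of $\lambda$ consists of the functionals $x\mapsto\lambda(gxh)$ with $g,h\in U$. The $[\mu]$ with $\mu\in\cO$ span an ideal of $\C U$. This ideal is the sum of the Wedderburn components belonging to the constituents of one supercharacter, and biorbits correspond bijectively to supercharacters in this way (see \cite{yan} or \cite[Sections 2 and 3]{DG}). The coadjoint orbits contained in $\cO$ are called the coadjoint orbits of the supercharacter.

Throughout this section $E$ is an $\F_q$-space of dimension $m$, and $\cF=(F^1,\dots,F^s)$ is a sequence of $s\geqslant2$ complete flags in $E$.

\begin{Defn}
We set $L(\cF)=\fu(F^1)\cap\dots\cap\fu(F^s)$. The {\bf type} of $\cF$ is the family of numbers $\dim(X\cap Y)$, where $X$ runs through the members of $F^t$, $Y$ through those of $F^{t+1}$, and $1\leqslant t<s$.
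\end{Defn}

Write endomorphisms of $E^s$ as block matrices $(x_{tt'})$ with entries in $\End E$. Let $\fn$ be the algebra of strictly upper block triangular matrices, and let $\fl=\fu(F^1)\oplus\dots\oplus\fu(F^s)$ sit on the block diagonal. Then $U=1+\fl+\fn$ is a unitriangular group $U_{ms}(q)$. It is the semidirect product of $N=1+\fn$ by $1+\fl$.

We regard $\eta=(\eta_1,\dots,\eta_{s-1})\in GL(E)^{s-1}$ as the functional $x\mapsto\sum_t\tr(\eta_tx_{t,t+1})$ on $\fn$, extended by zero on $\fl$. It vanishes on $\fn^2$, so $\psi_\eta(1+x)=\theta(\eta(x))$ is a linear character of $N$. The stabilizer of $\psi_\eta$ in $U$ is $N(1+L_\eta)$, where
\[
L_\eta=\{(l_1,\dots,l_s)\in\fl\mid \eta_tl_t=l_{t+1}\eta_t\text{ for all }t\}.
\]
Let $\cF_\eta$ be the sequence of flags $(\eta_{t-1}\cdots\eta_1)^{-1}F^t$. Projection to the first block gives $L_\eta\cong L(\cF_\eta)$. Finally let $\cH$ be the set of all $\eta$ with $\eta_t\in U(F^{t+1})U(F^t)$ for every $t$. For $\eta\in\cH$ the sequences $\cF_\eta$ and $\cF$ have the same type.

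\begin{Prop}\label{clifford}
The functionals whose restriction to $\fn$ lies in $\cH$ form one biorbit. Let $\Xi_\cF$ be its supercharacter, let $\eta$ run through representatives of the orbits of $1+\fl$ acting on $\cH$ by conjugation, and put $i_\eta=|\fl/L_\eta|$.
\begin{enumerate}
\item[1)] The distinct irreducible constituents of $\Xi_\cF$ are the characters $\Ind_{N(1+L_\eta)}^U(\psi_\eta\phi)$ with $\phi\in\Irr(1+L_\eta)$. They have degree $i_\eta\phi(1)$.
\item[2)] The coadjoint orbits of $\Xi_\cF$ correspond bijectively to the pairs $(\eta,\Omega)$, where $\Omega$ is a coadjoint orbit of $1+L_\eta$. They have size $i_\eta^2|\Omega|$.
\end{enumerate}
\end{Prop}
\begin{proof}
Two-sided multiplication by $g,h\in U$ replaces $\eta_t$ by $h_{t+1,t+1}\eta_tg_{tt}$. So the given set is stable, and $U\times U$ is transitive on $\cH$. Multiplication by $1+y\in N$ leaves the restriction to $\fn$ unchanged. Depending on the side, it changes the value at $l\in\fl$ by $\sum\tr(\eta_ty_{t,t+1}l_{t+1})$ or by $\sum\tr(\eta_tl_ty_{t,t+1})$. Since the $\eta_t$ are invertible, these changes span $\fl^*$. This proves the first claim.

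The sum of the $[\lambda]$ with $\lambda|_\fn=\eta$ is the idempotent of $\C N$ affording $\psi_\eta$. Summing over all $\eta\in\cH$ gives a central idempotent $e$ in the ideal spanned by the biorbit. Both this ideal and $e\,\C U$ have dimension $|\cH||\fl|$, so they coincide. Hence the constituents of $\Xi_\cF$ are the irreducible characters above the $\psi_\eta$ with $\eta\in\cH$. We extend $\psi_\eta$ to its stabilizer by letting it be trivial on $1+L_\eta$. Now 1) follows from Clifford theory.

For 2) we need the orbits of $N(1+L_\eta)$ on the functionals $\eta+\mu$, $\mu\in\fl^*$. Conjugation by $1+y\in N$ changes $\mu$ by $\pm\eta([y,\,\cdot\,])$, and these functionals make up the annihilator of $L_\eta$ in $\fl^*$. So the orbits are the preimages of the coadjoint orbits $\Omega\subseteq L_\eta^*$, and have size $i_\eta|\Omega|$. Passing to $U$ multiplies the size by $i_\eta$.
\end{proof}

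\begin{Theorem}\label{universal}
Let $G=1+J$ be an $\F_q$-algebra group, where $J$ has dimension $d$ and is generated by $k$ elements as an algebra. Let $n=2(d+1)(k+3)$ and $U=U_n(q)$. Then there are a normal pattern subgroup $N$ of $U$ and a linear character $\psi$ of $N$ of order $p$ with stabilizer $N\rtimes G$. The map $\phi\mapsto\Ind_{NG}^U(\psi\phi)$ is an injection of $\Irr(G)$ into the set of irreducible constituents of one supercharacter. For $K=\Q(\zeta_p)$, a full matrix algebra over $KG$ is a direct factor of $KU$.
\end{Theorem}
\begin{proof}
Let $A=\F_q\oplus J$ act by left multiplication on $E=A\oplus A$. Consider the $k+3$ submodules $A\oplus0$, $0\oplus A$ and $\{(a,ab)\mid a\in A\}$, where $b$ is $1$ or one of the generators. Refine each of them to a composition series, and let $\cF$ be the resulting sequence of flags. Then $J\subseteq L(\cF)$.

Conversely, an element of $L(\cF)$ preserves these submodules. So it has the form $y\oplus y$, where $y\in\End A$ commutes with all right multiplications. Thus $y$ is left multiplication by an element of $A$, which lies in $J$ because $y$ is nilpotent. Hence $L(\cF)=J$, and we apply \ref{clifford} with $\eta=(1,\dots,1)$.

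Let $e_\psi\in KN$ be the idempotent affording $\psi=\psi_\eta$. Its distinct $U$-conjugates are orthogonal. So their sum generates a direct factor of $KU$ which is a full matrix algebra over $e_\psi KUe_\psi=e_\psi KG\cong KG$.
\end{proof}

Since $U_n(q)$ is a quotient of $U_{n+1}(q)$, the last assertion remains true for all larger $n$.

\section{Fields of values and Schur indices}

By a theorem of Roquette \cite{roquette}, every simple component of the rational group algebra of a finite $p$-group is a matrix algebra over one of the following:
\begin{equation}\label{list}
\begin{array}{ll}
\Q(\zeta_{p^k}),\ k\geqslant0, &\text{for all }p;\\[2pt]
\Q(\zeta_{2^k}+\zeta_{2^k}^{-1})\ \text{ and }\ \Q(\zeta_{2^k}-\zeta_{2^k}^{-1}),\ k\geqslant3,&\text{for }p=2;\\[2pt]
\mathbb H\otimes_\Q\Q(\zeta_{2^k}+\zeta_{2^k}^{-1}),\ k\geqslant2,&\text{for }p=2.
\end{array}
\end{equation}
Here $\mathbb H$ denotes the rational Hamilton quaternions. So the division algebra of a character is determined by its field of values and its Frobenius-Schur indicator. In view of \ref{universal}, our task is to realize this list by algebra groups over the given field $\F_q$.

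\begin{Example}\label{quat}
Let $q$ be even and let $t^2+t+\delta\in\F_q[t]$ be irreducible. Let $J=\F_q^2\oplus\F_qz$, where $zJ=Jz=0$ and the product of $v=(x,y)$ and $v'=(x',y')$ is $(xx'+xy'+\delta yy')z$. The commutator form on $\F_q^2$ is nondegenerate. So $1+J$ has an irreducible character $\chi_0$ with $\chi_0(1+cz)=q\theta(c)$ which vanishes off $1+\F_qz$. Its values are rational. We have $(1+v+cz)^2=1+Q(v)z$, where $Q$ is the norm form of $\F_{q^2}$ and takes every nonzero value $q+1$ times. The indicator of $\chi_0$ is therefore
\[
q^{-1}\sum\nolimits_v\theta(Q(v))=q^{-1}(1-(q+1))=-1 .
\]
\end{Example}

In this example $d=3$, $k=2$ and $K=\Q$, so \ref{universal} gives:

\begin{Cor}\label{forty}
If $q$ is even and $n\geqslant40$, then $U_n(q)$ has a rational valued irreducible character with indicator $-1$ and Schur index $2$.
\end{Cor}

For the non-cyclotomic fields we use a variant of the construction of regular characters of $GL_2$ over local rings, compare \cite{hill}.

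\begin{Prop}\label{fields}
Let $q$ be even, $k\geqslant3$ and $u\in\{-1,-1+2^{k-1}\}$. Then some $\F_q$-algebra group has an irreducible character with field of values $\Q(\zeta_{2^k}+\zeta_{2^k}^u)$.
\end{Prop}
\begin{proof}
Let $R=\F_q[[\pi]]$ and $R_j=1+\pi^jR$. Squares in $R_1$ have no term $\pi^3$. So $R_1$ has a character $\varepsilon$ of order $2$ which is trivial on $R_4$ but not on $R_3$. Raising to the power $2^{k-1}$ embeds $R_1/R_4$ into $R_1/R_{3\cdot2^{k-1}+1}$. Hence the latter group has a character $\mu$ with $\mu^{2^{k-1}}=\varepsilon$.

Put $\nu=\mu^{u-1}$ and $l=3\cdot2^{k-3}+1\geqslant4$. Since $u-1$ is twice an odd number, $\nu$ has order $2^{k-1}$ and is trivial on $R_{2l-1}$ but not on $R_{2l-2}$. Thus there is $\gamma\in\F_q((\pi))$ of valuation $-2l$ with
\[
\nu(1+x)=\theta(\res\gamma\pi x)\quad\text{for }x\in\pi^lR,
\]
where $\res$ denotes the coefficient of $\pi^{-1}$.

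Let $A=R[\beta]/(\beta^2-\pi\beta)$, acting on itself by multiplication, and let $M=\End_RA\cong M_2(R)$. For $t=a+b\beta\in A$ put $t_1=a$ and $t_2=a+b\pi$. Then $\det t=t_1t_2$ and $\tr(\beta t)=\pi t_2$. Set
\[
G=1+\pi M,\qquad H=1+\pi^lM,\qquad T=1+\pi A .
\]
All characters below factor through the algebra group $1+\pi M/\pi^jM$ for large $j$.

The formula $\psi(1+x)=\theta(\res\gamma\tr(\beta x))$ defines a linear character of $H$. An element of $G$ fixes $\psi$ if and only if it commutes with $\beta$ modulo $\pi^l$, that is if and only if it lies in $A+\pi^lM$. So the stabilizer is $S=TH$. On $T\cap H$ we have $\psi(t)=\nu(t_2)$. Hence $\phi(th)=\nu(t_2)\psi(h)$ is a linear character of $S$, of order dividing $2^{k-1}$, and $\Ind_S^G\phi$ is irreducible. Put
\[
\Phi=\phi\cdot(\mu\circ\det),\qquad \chi=\Ind_S^G\Phi=(\Ind_S^G\phi)\cdot(\mu\circ\det).
\]
Then $\chi$ is irreducible with values in $\Q(\zeta_{2^k})$. We determine its stabilizer $\Gamma$ in the Galois group $(\Z/2^k)^*$.

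The automorphism $\tau:\beta\mapsto\beta+\pi$ of $A$ is an element of $G$. It normalizes $S$ and interchanges $t_1$ and $t_2$. We have $\phi\phi^\tau=\nu\circ\det$ on $T$. The same holds on $H$, where both sides send $1+x$ to $\theta(\res\gamma\pi\tr x)$. Since $\phi^{-1}=\phi^u$, it follows that $\Phi^\tau=\Phi^u$. So $u\in\Gamma$.

Next, $\Phi^{1+2^{k-1}}=\Phi\cdot(\varepsilon\circ\det)$. The character $\varepsilon\circ\det$ is trivial on $H$, as $l\geqslant4$, but not on $T$, as $\det T\supseteq R_2$. So $\phi$ and $\phi\cdot(\varepsilon\circ\det)$ are different characters of $S$ above $\psi$, and they induce different characters of $G$. Hence $1+2^{k-1}\notin\Gamma$. Then $\Gamma$ meets the cyclic subgroup $\langle5\rangle$ of index $2$ trivially, and $\Gamma=\{1,u\}$.
\end{proof}

\begin{Theorem}\label{division}
Fix $q$. A division algebra $D$ occurs in the Wedderburn decomposition of $\Q U_n(q)$ for some $n$, and then for all larger $n$, if and only if $D$ is in the list (\ref{list}).
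\end{Theorem}
\begin{proof}
The trivial character gives $\Q$. For $k\geqslant1$ and large $j$ the algebra group $1+\pi\F_q[\pi]/(\pi^j)$ has a linear character of order $p^k$. By \ref{universal} we obtain a character $\chi$ of some $U_n(q)$ with $\Q(\zeta_p,\chi)=\Q(\zeta_{p^k})$. If $p$ is odd, $\chi$ is a nontrivial character of a group of odd order, so $\Q(\chi)\neq\Q$. Then (\ref{list}) forces $\Q(\chi)=\Q(\zeta_{p^k})$, and we are done.

If $p=2$, then $K=\Q$ in \ref{universal}, so it suffices to realize $D$ by an algebra group. All fields in (\ref{list}) are fields of values, by the preceding paragraph and \ref{fields}. Taking the outer tensor product with the character $\chi_0$ of \ref{quat} preserves the field of values and changes the sign of the indicator. So every real field in the list occurs with both indicators.
\end{proof}

\section{Fake degrees of algebra groups}

For $g\geqslant1$ consider the following power series in noncommuting variables $a_1,b_1,\dots,a_g,b_g$:
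\[
\omega^+=\sum_{i=1}^g[a_i,b_i],\qquad\omega^\times=\prod_{i=1}^g(1+a_i,1+b_i)-1 .
\]
They agree in degrees at most $2$. For a nilpotent algebra $J$ let $\delta_g(J)$ be the number of solutions of $\omega^\times=0$ in $J$ minus the number of solutions of $\omega^+=0$.

\begin{Lemma}\label{count}
Let $G=1+J$, and let $\Omega$ run through the coadjoint orbits of $G$. Then
\[
\delta_g(J)=|J|^{2g-1}\Big(\sum_{\chi\in\Irr(G)}\chi(1)^{2-2g}-\sum_\Omega|\Omega|^{1-g}\Big).
\]
So the fake degree conjecture holds for $G$ if and only if $\delta_g(J)=0$ for all $g$. The number of one-point orbits is $|J/[J,J]|$, and the expression in brackets tends to $|G/G'|-|J/[J,J]|$ as $g\to\infty$.
\end{Lemma}
\begin{proof}
The first sum is Frobenius' formula for the number of solutions of $\omega^\times=0$. An element $1+a$ fixes $\lambda\in J^*$ if and only if $\lambda([a,J])=0$. Hence $\sum_{a,b}\theta(\lambda([a,b]))=|J|^2/|\Omega|$ for $\lambda\in\Omega$. The number of solutions of $\omega^+=0$ is the average over $\lambda$ of the $g$-th power of this sum. The other statements follow.
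\end{proof}

The quotients of the free algebra by $\omega^+$ and $\omega^\times$ are an additive and a multiplicative preprojective algebra. Such algebras are compared for Dynkin quivers in \cite{kaplan}, where zeroth Hochschild homology also provides the obstruction.

\begin{Theorem}\label{holds}
If $J^{2p}=0$, then the fake degree conjecture holds for $1+J$.
\end{Theorem}
\begin{proof}
Let $B$ be the free $\F_q$-algebra on the $a_i,b_i$ modulo all terms of degree at least $2p$. Let $\fm$ be its augmentation ideal, $I$ the ideal generated by $\omega^+$, and $\Pi=B/I$. We construct an automorphism $\alpha$ of $B$, inducing the identity on $\fm/\fm^2$, with $\alpha(\omega^\times)\in I$. Then $\alpha(\omega^\times)-\omega^+\in\fm I+I\fm$, so $\alpha(\omega^\times)$ generates $I$. Composing homomorphisms $\fm\to J$ with $\alpha$ gives a bijection between the solutions of the two equations, and \ref{count} applies.

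Suppose that $\alpha(\omega^\times)\equiv f$ modulo $I+\fm^{d+1}$, where $f$ is homogeneous of degree $d$ and $3\leqslant d<2p$. For $d=3$ this holds with $\alpha=1$. We claim that the image $\bar f$ of $f$ in $\Pi/[\Pi,\Pi]$ is zero.

If $D$ is a degree preserving derivation of $\Pi$, then $v\mapsto v^{-1}Dv$ is a homomorphism from the unit group of $\Pi$ to the additive group $\Pi/[\Pi,\Pi]$. It kills the product of commutators $1+\alpha(\omega^\times)$, so $D\bar f=0$. Taking for $D$ the Euler derivation gives $d\bar f=0$, which proves the claim unless $d=p$.

If $d=p$, then $p$ is odd. Let $D_i$ be the derivation with $a_i\mapsto a_i$ and $b_i\mapsto-b_i$ which kills the other variables. It kills $\omega^+$ and so acts on $\Pi$. The only monomials of degree $p$ annihilated by all $D_i$ are the $a_i^p$ and $b_i^p$. So $\bar f$ is a linear combination of these. All coefficients vanish, since $\alpha(\omega^\times)$ becomes zero when the variables are made to commute. This proves the claim.

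Thus $f\equiv\sum_i([v_i,b_i]+[a_i,u_i])$ modulo $I$, with $u_i,v_i$ homogeneous of degree $d-1$. Follow $\alpha$ by the substitution $a_i\mapsto a_i-v_i$, $b_i\mapsto b_i-u_i$. This changes nothing in degrees below $d$ and subtracts that sum in degree $d$. So now $\alpha(\omega^\times)\in I+\fm^{d+1}$, and we conclude by induction.
\end{proof}

In degree $2p$ the argument breaks down. The class responsible is the one which Schedler \cite{schedler} found as $p$-torsion in the zeroth Hochschild homology of preprojective algebras over $\Z$. We verify directly what we need about it.

\begin{Theorem}\label{fails}
Let $J$ be the nilpotent $\F_q$-algebra generated by $x,y,x',y'$ subject to $[x,y]=[x',y']$ and $J^{2p+1}=0$, and let $G=1+J$. Then $|G/G'|<|J/[J,J]|$. In particular the fake degree conjecture fails for $G$.
\end{Theorem}
\begin{proof}
The algebra $J$ is graded, and every homogeneous element of $[J,J]$ is the lowest term of $h-1$ for some $h\in G'$. So it suffices to find $v\in J^{2p}$ with $1+v\in G'$ and $v\notin[J,J]$.

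Let $B$ be the free $\Z_{(p)}$-algebra on $x,y$ modulo terms of degree greater than $2p$, and put $z=[x,y]$. The module $B/[B,B]$ is free on the cyclic words. Let $\tr$ be the projection onto it, and let $\lambda(b)$ be the coefficient of the cyclic word $(xy)^{p-1}yx$ in $\tr b$. This cyclic word contains $yy$ exactly once. Exactly $p$ of its $2p$ rotations are products of factors $xy$ and $yx$, and each of them has one factor $yx$. Hence $\lambda(z^p)=-p$.

By the Campbell-Hausdorff formula, $\tr\log$ is a homomorphism from the group of elements of $B$ with constant term $1$ to $\Q\otimes B/[B,B]$. For $e=\sum_{j<p}z^j/j!$ we find
\[
\tr\log e=\tr(z-z^p/p!)=-\tr(z^p)/p!\,,
\]
which is homogeneous of degree $2p$. Let $e'$ differ from $e$ by a product of group commutators, and suppose that the lowest term of $e'-1$ has degree less than $2p$. Then this term is killed by $\tr$. So it lies in $[B,B]$ and can be removed by further group commutators. Continuing, we see that $e$ is congruent modulo commutators to $1+w(x,y)$, with $w$ homogeneous of degree $2p$ and $\lambda(w)=p/p!$. This number is a unit in $\Z_{(p)}$.

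Map $B$ to $\F_q\oplus J$, once using $x,y$ and once using $x',y'$. The two images of $e$ coincide. Therefore $1+v\in G'$ for $v=w(x,y)-w(x',y')$.

It remains to construct a functional $\Lambda$ on $J/[J,J]$ with $\Lambda(v)\neq0$. We use the five generators $x,y,x',y',z$ and the rules
\begin{equation}\label{rules}
xy=yx+z,\qquad x'y'=y'x'+z .
\end{equation}
On cyclic words in $x,y,z$ let $\Lambda$ be $\lambda$ modulo $p$, and on cyclic words in $x',y',z$ let it be zero. These prescriptions agree on powers of $z$, since $\lambda(z^p)=-p$, and each is compatible with (\ref{rules}).

Call all other cyclic words mixed. If a mixed word contains neither $xy$ nor $x'y'$, give it the value zero. Otherwise define its value by applying (\ref{rules}) at one occurrence. This recursion terminates: a mixed word produced in this way is shorter, or has fewer pairs in which $x$ precedes $y$, or $x'$ precedes $y'$, within a segment made up of these two letters only. Two different occurrences are disjoint, so the corresponding substitutions commute. By induction the value is independent of the choice of occurrence.

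Thus $\Lambda$ respects (\ref{rules}) everywhere. It is supported in degree $2p$, where $z$ has degree $2$, so it is a functional on $J/[J,J]$. Finally $\Lambda(v)$ is $\lambda(w)$ modulo $p$, which is nonzero.
\end{proof}

\section{The constituents of least degree}

Theorem \ref{universal} accounts for only some of the constituents of $\Xi_\cF$, because the type of $\cF$ records only the relative positions of consecutive flags. By \ref{clifford}, the constituents of least degree come from those $\eta$ for which $L_\eta$ is largest. We now construct a type for which all largest algebras are known.

Throughout this section $J$ is a nilpotent $\F_q$-algebra, $G=1+J$ and $A=\F_q\oplus J$. The first step is a version of von Neumann's coordinatization of lattices.

\begin{Lemma}\label{rigid}
There are a space $T$ with a complete flag $F_T$, a faithful module $W$ for the algebra $L_W=J\times\fu(F_T)$, and nonzero submodules $X_1,\dots,X_r=W$ of strictly increasing dimensions, with the following property. Let $X_1',\dots,X_r'$ be subspaces of any $\F_q$-space with $\dim(X_i'\cap X_j')=\dim(X_i\cap X_j)$ for all $i,j$. Then every nilpotent subalgebra of $\End X_r'$ preserving all $X_i'$ embeds as a ring into $L_W$.
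\end{Lemma}
\begin{proof}
First suppose that to each submodule $M$ of the left module $A^3=Ae_1\oplus Ae_2\oplus Ae_3$ we have assigned a subspace $M'$ of some $\F_q$-space, preserving the dimensions of all pairwise intersections. Then $M\mapsto M'$ preserves inclusions, intersections and sums. We show that the endomorphisms of $(A^3)'$ preserving all $M'$ embed as a ring into $A$.

Put $A_i=Ae_i$ and $C_{ij}(a)=A(e_i-ae_j)$ for $i<j$ and $a\in A$. Since $C_{ij}(a)$ is a complement of $A_j$ in $A_i+A_j$, there is a linear map $f_{ij}(a):A_i'\to A_j'$ with
\[
C_{ij}(a)'=\{v-f_{ij}(a)v\mid v\in A_i'\}.
\]
The maps $f_{ij}(1)$ are bijective, as $C_{ij}(1)\cap A_i=0$. From $C_{13}(ab)\subseteq C_{12}(a)+C_{23}(b)$ we obtain $f_{13}(ab)=f_{23}(b)f_{12}(a)$. Identify the $A_i'$ with one space $D$ by means of $f_{12}(1)$ and $f_{23}(1)$. Then all $f_{ij}(a)$ become one map $f(a)$, and $f(ab)=f(b)f(a)$.

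The submodule $C=A(e_1-ae_2-be_3)$ is the intersection of $C_{12}(a)+A_3$ and $C_{13}(b)+A_2$. So $C'$ consists of the triples $(v,-f(a)v,-f(b)v)$. Now $C_{13}(a+b)\subseteq C+C_{23}(1)$ gives $f(a+b)=f(a)+f(b)$. Hence $D$ is a right module for the ring $A$.

The image of $f_{12}(a)$ is $((A_1+C_{12}(a))\cap A_2)'=(Aae_2)'$. So $DJ=(Je_2)'$ has index $q$ in $D$, and $D$ is cyclic by Nakayama's lemma. As $|D|=|A|$, we get $D\cong A$. An endomorphism preserving all $M'$ acts by the same map on the three copies of $D$, and this map commutes with $f(A)$. This gives the embedding into $\End(A_A)=A$. Nilpotent endomorphisms are mapped into $J$.

It remains to make the dimensions distinct. Let $M_1,\dots,M_h=A^3$ be the nonzero submodules of $A^3$. Choose $T$ and members $T_1\subset\dots\subset T_h=T$ of $F_T$ with $\dim T_i=i(\dim A^3+1)$. In $W=A^3\oplus T$ take the submodules $A^3$, $T_i$ and $M_i\oplus T_i$, ordered by dimension.

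Given primed subspaces, put $M_i'=(M_i\oplus T_i)'\cap(A^3)'$. Comparing dimensions we find that $X_r'=(A^3)'\oplus T'$, that the $T_i'$ form a chain, and that $(M_i\oplus T_i)'=M_i'\oplus T_i'$. Hence $\dim(M_i'\cap M_j')=\dim(M_i\cap M_j)$. So a nilpotent algebra as in the statement acts on $(A^3)'$ through a subring of $J$. Its action on $T'$ can be made strictly triangular.
\end{proof}

\begin{Prop}\label{type}
There is a sequence $\cF$ of flags such that $\dim L(\cF')\leqslant\dim L(\cF)$ for all sequences $\cF'$ of the same type. Moreover, if equality holds and $L=L(\cF')$, then there is an integer $c_L>0$ with
\[
|(1+L)/(1+L)'|=c_L\,|G/G'|\quad\text{and}\quad|L/[L,L]|=c_L\,|J/[J,J]| .
\]
\end{Prop}
\begin{proof}
Take $W$ and $X_1,\dots,X_r$ from \ref{rigid} and let $w=\dim W$. Choose spaces $Y_1,\dots,Y_r$ whose dimensions $k_i$ satisfy
\begin{equation}\label{growth}
k_i>w+rw^2+k_1+\dots+k_{i-1}.
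\end{equation}
The large space $Y_i$ serves as a label by which $X_i$ is recognized wherever it occurs in the sequence. On $E=W\oplus Y_1\oplus\dots\oplus Y_r$ we have the nilpotent algebra
\[
L_0=L_W\oplus\bigoplus\nolimits_i\Hom(Y_i,X_i).
\]
Put $P_i=X_i+Y_i$ and $Q_i=W+Y_r+\dots+Y_i$. Let $F^i$ be a complete flag of $L_0$-submodules through $X_i\subset P_i\subseteq Q_i$. Let $\tilde F^i$ agree with $F^i$ up to $X_i$ and from $P_i$ on, and induce an opposite flag on $P_i/X_i$. Since $L_0P_i\subseteq X_i$, this is again a flag of submodules. Write $\langle i\rangle$ for the two-term sequence $F^i,\tilde F^i$. We let $\cF$ consist of the initial part
\[
\langle r\rangle,\langle r-1\rangle,\dots,\langle1\rangle,
\]
followed by $\langle i\rangle,\langle j\rangle$ for all pairs $i<j$ in some order. Then $L_0\subseteq L(\cF)$.

Let $\cF'$ have the same type, put $L=L(\cF')$ and assume $\dim L\geqslant\dim L_0$. At each occurrence of $\langle i\rangle$, the two flags of $\cF'$ have common members $X\subset P\subseteq Q$ in the positions of $X_i\subset P_i\subseteq Q_i$, and they are opposite on $P/X$. Hence $LP\subseteq X$.

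Denote the subspaces coming from the initial part by $X_i'\subset P_i'\subseteq Q_i'$, and put $W'=X_r'$. The type shows that $Q_r'=P_r'$, and that $Q_{i+1}'\cap P_i'=X_i'$ and $Q_{i+1}'+P_i'=Q_i'$ for $i<r$. Choosing complements $Y_i'$ of $X_i'$ in $P_i'$, we obtain $E=W'\oplus Y_1'\oplus\dots\oplus Y_r'$. The kernel $L^\circ$ of the restriction map $L\to\End W'$ lies in
\[
Z=\bigoplus\nolimits_i\Hom(Y_i',X_i').
\]
Since $\dim L\geqslant\dim L_0\geqslant\dim Z$, the codimension of $L^\circ$ in $Z$ is at most $w^2$.

Now let $X\subset P$ come from any later occurrence of $\langle i\rangle$. We claim that $X=X_i'$. As $\dim P\geqslant k_i$, (\ref{growth}) shows that the projection $\bar P$ of $P$ to $Y_j'$ has dimension greater than $w^2$ for some $j\geqslant i$. Every element of $L^\circ\cap\Hom(Y_j',X_j')$ maps $\bar P$ into $X$. If $X_j'$ were not contained in $X$, this condition would have codimension greater than $w^2$ in $\Hom(Y_j',X_j')$, which is impossible. So $X_j'\subseteq X$. Since $\dim X=\dim X_i$ and the dimensions increase strictly, we get $j=i$ and $X=X_i'$.

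The segments $\langle i\rangle,\langle j\rangle$ now give $\dim(X_i'\cap X_j')=\dim(X_i\cap X_j)$ for all $i,j$. In particular all $X_i'$ lie in $W'$. By \ref{rigid} the image $L_1$ of $L$ in $\End W'$ embeds into $L_W$. Hence
\[
\dim L\leqslant\dim L_W+\dim Z=\dim L_0 .
\]
So equality holds throughout, that is $L_1\cong L_W$ as rings and $L^\circ=Z$. Taking $\cF'=\cF$ shows that $L(\cF)=L_0$, and the first assertion follows.

Finally $L=L_1\oplus Z$, where $L_1$ acts by zero on the $Y_i'$, and $ZL=0$. Thus the abelianization of $1+L$ has order $|(1+L_1)/(1+L_1)'|\cdot|Z/L_1Z|$, and $|L/[L,L]|=|L_1/[L_1,L_1]|\cdot|Z/L_1Z|$. The factor $\fu(F_T)$ of $L_1$ contributes $q^{\dim T-1}$ in both cases. So we may take $c_L=q^{\dim T-1}|Z/L_1Z|$.
\end{proof}

\begin{Theorem}\label{least}
For every $\F_q$-algebra group $G=1+J$ there are a supercharacter $\Xi$ of some $U_n(q)$ and integers $c>0$, $e\geqslant0$ such that:
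\begin{enumerate}
\item[1)] The least degree of an irreducible constituent of $\Xi$ is $q^e$, and exactly $c\,|G/G'|$ distinct constituents have this degree.
\item[2)] The least size of a coadjoint orbit of $\Xi$ is $q^{2e}$, and exactly $c\,|J/[J,J]|$ orbits have this size.
\end{enumerate}
\end{Theorem}
\begin{proof}
Take $\Xi=\Xi_\cF$ with $\cF$ as in \ref{type}, and let $q^e=|\fl|/|L(\cF)|$. By \ref{clifford}, the constituents of least degree and the orbits of least size come from those representatives $\eta$ with $\dim L_\eta=\dim L(\cF)$. They correspond to the linear characters and to the one-point orbits of $1+L_\eta$, respectively. Let $c$ be the sum of the $c_{L_\eta}$ over these $\eta$.
\end{proof}

\begin{Cor}\label{nobijection}
For every $q$ and all sufficiently large $n$ there is no bijection $\chi\mapsto\Omega_\chi$ from $\Irr(U_n(q))$ to the set of coadjoint orbits such that $\chi(1)^2=|\Omega_\chi|$ and such that $\chi$ and $\Omega_\chi$ always belong to the same supercharacter.
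\end{Cor}
\begin{proof}
Apply \ref{least} to the algebra in \ref{fails}. Deleting the last row and column is an algebra epimorphism $\fu_{n+1}\to\fu_n$ of strictly triangular matrices. Biorbits, coadjoint orbits and irreducible characters lift along it without change of size or degree, so the conclusion persists for larger $n$.
\end{proof}

\begin{Remark}
With \ref{fails} we obtain fewer constituents of least degree than orbits of least size. The algebras of \cite{GJJ} satisfy $|G/G'|>|J/[J,J]|$. So by \ref{least} the opposite inequality occurs too, for every $q$.
\end{Remark}

\section{Fake degrees of pattern groups}

To pass from one supercharacter to a whole group, we have to separate the contribution of one type of flag sequences from all others. We do this by interpolation in a family of pattern groups.

\begin{Theorem}\label{pattern}
For every $q$ there is a pattern group over $\F_q$ for which the fake degree conjecture is false.
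\end{Theorem}
\begin{proof}
Let $J$ be the algebra in \ref{fails}. Let $\cF=(F^1,\dots,F^s)$ be the sequence of flags in $E$ given by \ref{type}, and put $m=\dim E$. Let $E_t$ be a copy of $E$ equipped with the flag $F^t$. An {\it edge} is a pair $(t,t')$ of indices in $\{1,\dots,s\}$ with $t$ odd and $t'=t\pm1$. Put
\[
\fl=\bigoplus\nolimits_t\fu(F^t),\qquad Z=\bigoplus\nolimits_{(t,t')}\Hom(E_{t'},E_t).
\]
Using traces we view $\eta\in Z^*$ as a family of linear maps $E_t\to E_{t'}$, one for each edge. Let $L_\eta$ be the algebra of elements of $\fl$ commuting with these maps.

Let $\kappa=(t,t',I,K)$ run through all edges together with a member $I$ of $F^t$ and a member $K$ of $F^{t'}$. Denote by $\rho_\kappa(\eta)$ the rank of the induced map $\bar\eta:I\to E_{t'}/K$. Given integers $e_\kappa\geqslant0$, choose spaces $Y_\kappa$ of dimension $e_\kappa$ and set
\[
P_{\mathbf e}=\fl\ \oplus\ \bigoplus\nolimits_\kappa\big(\Hom(Y_\kappa,I)\oplus\Hom(E_{t'}/K,Y_\kappa)\big)\ \oplus\ Z .
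\]
This is a nilpotent algebra of endomorphisms of $\bigoplus E_t\oplus\bigoplus Y_\kappa$. With respect to bases adapted to the flags it is spanned by matrix units. Suppose that the fake degree conjecture holds for all the pattern groups $1+P_{\mathbf e}$.

Fix $g>m$, let $\omega$ be $\omega^+$ or $\omega^\times$, and number its variables from $1$ to $2g$. We count the solutions of $\omega=0$ in $P_{\mathbf e}$. A $2g$-tuple in $P_{\mathbf e}$ consists of a tuple $\mathbf l$ in $\fl$, a tuple $\mathbf z$ in $Z$ and, for each basis vector of each $Y_\kappa$, a tuple $\alpha$ in $I$ and a tuple $\beta$ in $(E_{t'}/K)^*$. The equation $\omega=0$ splits into three parts:
\begin{enumerate}
\item[a)] $\omega(\mathbf l)=0$.
\item[b)] Each $\alpha$ lies in a subspace $C_\kappa$ and each $\beta$ in a subspace $C_\kappa'$. These depend on $\mathbf l$ and have codimension at most $m$.
\item[c)] $d(\mathbf z)+\sum B(\alpha,\beta)=0$ in $Z$, the sum being over all basis vectors of all $Y_\kappa$. Here $d$ is linear and $B$ is bilinear, and both depend on $\mathbf l$.
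\end{enumerate}
Given a), the image of $d$ is $\sum_i[l_i,Z]$. For $\omega^+$ this is obvious. For $\omega^\times$, the elements $1+l_i$ define an action of the surface group $\Gamma_g$ of genus $g$ on $Z$ by conjugation, with coinvariants $Z/\sum_i[l_i,Z]$. The image of $d$ is contained in $\sum_i[l_i,Z]$, and its cokernel is $H^2(\Gamma_g,Z)$. This is isomorphic to $H_0(\Gamma_g,Z)$ by Poincar\'e duality, so equality holds.

Detecting c) by the characters $\theta\circ\eta$ of $Z$, we find that the number of solutions is
\begin{equation}\label{sum}
|Z|^{2g-1}\sum_{(\eta,\mathbf l)}\ \prod_\kappa w_\kappa(\eta,\mathbf l)^{e_\kappa},\qquad
w_\kappa(\eta,\mathbf l)=\sum_{\alpha\in C_\kappa,\ \beta\in C_\kappa'}\theta\big(\eta(B(\alpha,\beta))\big).
\end{equation}
Here $\eta$ runs through $Z^*$ and $\mathbf l$ through the solutions of $\omega=0$ in $L_\eta$.

We estimate $w_\kappa$. The map $B(\alpha,\beta)$ is a linear combination of terms $u\,\alpha_i\beta_j\,v$, where $u,v$ are monomials in $\mathbf l$. Since $\eta$ commutes with $\mathbf l$, it takes the value $\beta_j(vu\,\bar\eta\alpha_i)$ on such a term. So
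\[
\eta(B(\alpha,\beta))=\sum\nolimits_{i,j}\beta_j(S_{ji}\,\bar\eta\alpha_i),
\]
where the $S_{ji}$ are polynomials in $\mathbf l$ acting on $E_{t'}/K$. Their constant terms come from $\omega^+$ and form a nondegenerate alternating matrix. As $\fl$ is nilpotent, $(S_{ji})$ is invertible. Hence our bilinear form has rank $2g\rho_\kappa(\eta)$ on the space of all $\alpha$ and $\beta$. Restriction to $C_\kappa\times C_\kappa'$ lowers the rank by at most the sum of the two codimensions. Therefore
\[
w_\kappa(\eta,\mathbf l)=q^{\,2g(\dim I+\dim E_{t'}/K-\rho_\kappa(\eta))-\epsilon}\quad\text{with }0\leqslant\epsilon\leqslant2m .
\]
Since $g>m$, the number $w_\kappa$ determines $\rho_\kappa(\eta)$, by the same rule for $\omega^+$ and $\omega^\times$.

By assumption and \ref{count}, the sum (\ref{sum}) is the same for $\omega^+$ and $\omega^\times$, for all $\mathbf e$. The functions $\mathbf e\mapsto\prod w_\kappa^{e_\kappa}$ belonging to different families $(w_\kappa)$ of positive numbers are linearly independent. So each family $(w_\kappa)$ is attained by equally many pairs $(\eta,\mathbf l)$ in the two cases. The same is then true for each family of ranks $(\rho_\kappa)$.

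Let $\mathcal R$ be the set of those $\eta$ which have the same ranks $\rho_\kappa$ as the family of identity maps of $E$. We have shown that
\begin{equation}\label{zero}
\sum\nolimits_{\eta\in\mathcal R}\delta_g(L_\eta)=0\quad\text{for all }g>m .
\end{equation}
Every $\eta\in\mathcal R$ consists of isomorphisms. Transporting the flags to $E_1$ along them gives a sequence $\cF'$ of the same type as $\cF$, with $L_\eta\cong L(\cF')$. Now divide (\ref{zero}) by $|L(\cF)|^{2g-1}$ and let $g\to\infty$. By \ref{count} and \ref{type}, the left hand side tends to a positive multiple of $|G/G'|-|J/[J,J]|$, where $G=1+J$. This is negative by \ref{fails}, a contradiction.
\end{proof}

\end{document}
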